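\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Hull}{\mathrm{Hull}}
\title{On the Halpern-L\"auchli Theorem at Inaccessible Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The known consistency proofs for the Halpern-L\"auchli theorem on several trees of inaccessible height start from a cardinal that stays measurable after many Cohen subsets are added to it. We determine the exact strength of the theorem. At an inaccessible cardinal it is equiconsistent with a Mahlo cardinal, and at a weakly compact or measurable cardinal it adds no strength. This answers a question of Dobrinen and Hathaway. For the upper bounds, we apply Ransom's ``search and shift'' form of Harrington's argument to a single level of the given coloring, so that no ultrafilter is needed. We then show that the theorem fails at every inaccessible cardinal of $L$, including the weakly compact ones, and at the measurable cardinal of $L[U]$. The failure occurs for three binary trees and two colors, and for two binary trees and countably many colors.
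\end{abstract}
\maketitle

\section{Introduction}
A partition theorem about $\omega$ can often be moved to an uncountable cardinal $\kappa$, provided that $\kappa$ has enough of the compactness of $\omega$. For Ramsey's theorem, the right amount is weak compactness. How much does the Halpern-L\"auchli theorem need, and is any amount sufficient by itself? This theorem was proven in \cite{HL} for use in the proof that the Boolean prime ideal theorem ($\mathrm{BPI}$) does not imply choice \cite{HLevy}. We write $\HL(d,\sigma,\kappa)$ for its analogue with $d$ trees of inaccessible height $\kappa$ and $\sigma$ colors, and $\HL(\kappa)$ for the assertion that this holds for all finite $d$ and all $\sigma<\kappa$.

Shelah proved the first uncountable version in \cite{Sh288}, by extending Harrington's forcing proof. He assumed that $\kappa$ remains measurable after many Cohen subsets are added to it. D\v zamonja, Larson, and Mitchell used the same kind of hypothesis in \cite{DLM} to obtain finite big Ramsey degrees for the $\kappa$-rationals. In \cite{DH1}, Dobrinen and Hathaway obtained $\HL(d,\sigma,\kappa)$ at a measurable cardinal from a $(\kappa+d)$-strong cardinal, and asked for the exact consistency strength; see also \cite{DH2}. Starting again from a partially strong cardinal, Zhang showed in \cite{Zhang} that the theorem can hold at a cardinal that is not weakly compact.

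Less was known in the other direction. Dobrinen and Shelah proved in \cite{DS} that the case of one tree holds at every inaccessible cardinal. They also refuted certain variants of the theorem at non-Mahlo inaccessibles, and in $L$ at inaccessibles that are not weakly compact. To our knowledge, it has remained open whether $\HL(\kappa)$ holds at the weakly compact cardinals of $L$, or even whether it follows outright from measurability.

Our starting point is Ransom's analysis of Harrington's proof in \cite{Ransom}, which he developed to prove $\mathrm{BPI}$ in symmetric extensions. His virtual Ramsey property records that, once the index set of the forcing is large, one can search through \textit{any} name for a coloring and shift the result into a prescribed position. A name for an ultrafilter is only one source of such colorings. For tall trees there is another source: if Cohen subsets have been added to some $\gamma<\kappa$, then level $\gamma$ of the given coloring already colors tuples of generic branches.

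We will establish the following:
\begin{enumerate}
\item[$\mathrm{T}1$] if $\kappa$ is Mahlo, then $\HL(\kappa)$ can be forced by adding Cohen subsets below $\kappa$, and this preserves weak compactness and (when $2^\kappa=\kappa^+$) measurability;
\item[$\mathrm{T}2$] both $\HL(3,2,\kappa)$ and $\HL(2,\omega,\kappa)$ fail at every inaccessible cardinal of $L$, and at the measurable cardinal of $L[U]$;
\item[$\mathrm{T}3$] if either of these two statements holds at an inaccessible $\kappa$, then $\kappa$ is Mahlo in $L$.
\end{enumerate}
These are proven in sections 3, 4, and 5, respectively. Together they settle the provability and the consistency strength of $\HL(\kappa)$. Our negative results do not reach the case of two trees with finitely many colors.

\subsection{Outline}
In section 2, we fix our conventions on trees and reduce the construction of strong subtrees to the existence of monochromatic grids.

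In section 3, we produce grids by a search and shift argument at an inaccessible $\gamma$. We then iterate Cohen forcing on a stationary set of such $\gamma$, which is enough to obtain $\HL(\kappa)$.

In section 4, we build counterexamples from families of functions in which any two members cross only finitely often below each level. Skolem hulls provide such families in $L$ and $L[U]$. This section does not depend on section 3.

In section 5, we use the covering lemma to transfer the counterexample from $L$ to $V$, and we collect the equiconsistencies. Section 6 lists the remaining questions. Two known combinatorial lemmas are proven in the appendices.

\section{Preliminaries}
We work in $\mathrm{ZFC}$. Throughout, $\kappa$ is strongly inaccessible and $d$ is a positive integer.

\subsection{Trees and Strong Subtrees}
We write $|t|$ for the length of a sequence $t$, and $T(\alpha)$ for the set of nodes of length $\alpha$ in a tree $T$.

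\begin{definition}
A \textit{regular $\kappa$-tree} is a nonempty set $T\subseteq\kappa^{<\kappa}$ such that
\begin{enumerate}[label=(\roman*)]
\item $T$ is closed under initial segments and under unions of chains of length less than $\kappa$,
\item every node of $T$ has an immediate successor in $T$,
\item every level of $T$ has size less than $\kappa$.
\end{enumerate}
We write $[T]$ for the set of branches of length $\kappa$, and $\otimes_{i<d}T_i$ for $\bigcup_{\alpha<\kappa}\prod_{i<d}T_i(\alpha)$.
\end{definition}

\begin{definition}
Let $A\subseteq\kappa$ be unbounded. A regular $\kappa$-tree $S\subseteq T$ is a \textit{strong subtree} of $T$ with \textit{level set} $A$ if the following holds for each $s\in S$. If $|s|\in A$, then all immediate successors of $s$ in $T$ belong to $S$; otherwise, exactly one does.
\end{definition}

\begin{definition}[Dobrinen, Hathaway, \cite{DH1}]
$\HL(d,\sigma,\kappa)$ states that for all regular $\kappa$-trees $T_0,\dots,T_{d-1}$ and every $c:\otimes_{i<d}T_i\to\sigma$, there are strong subtrees $S_i\subseteq T_i$ with a common level set $A$ such that $c$ is constant on $\bigcup_{\alpha\in A}\prod_{i<d}S_i(\alpha)$.
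\end{definition}

Trees are often also required to be perfect. Our positive result makes no use of this, and every node splits in the trees used for our counterexamples.

\subsection{Grids}
\begin{definition}
Let $\vec t\in\prod_{i<d}T_i(\zeta)$ and $\zeta\leq\eta\leq\beta<\kappa$. An \textit{$\eta$-grid above $\vec t$}, on level $\beta$, is a product $\prod_{i<d}X_i$ with $X_i\subseteq T_i(\beta)$, such that every node of $T_i(\eta)$ extending $t_i$ has an extension in $X_i$.
\end{definition}

The following passage from grids to strong subtrees is standard.

\begin{lemma}\label{grids}
Let $\sigma<\kappa$ and $c:\otimes_{i<d}T_i\to\sigma$. Suppose that for some $\vec t\in\prod_{i<d}T_i(\zeta)$ there is a monochromatic $\eta$-grid above $\vec t$ for every $\eta\in[\zeta,\kappa)$. Then the conclusion of $\HL(d,\sigma,\kappa)$ holds for $c$.
\end{lemma}
\begin{proof}
One color $k$ occurs for unboundedly many $\eta$. An $\eta$-grid is also an $\eta'$-grid when $\zeta\leq\eta'\leq\eta$, so $k$ occurs for every $\eta$.

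We build the trees $S_i$ and the set $A$ in $\kappa$ steps, beginning with the initial segments of $t_i$. Suppose that the trees have been defined through level $\eta$. Take an $\eta$-grid $\prod_iX_i$ of color $k$, on some level $\beta$, and extend each node of $S_i(\eta)$ to exactly one member of $X_i$. Put $\beta$ into $A$, and let $S_i(\beta+1)$ consist of all immediate successors in $T_i$ of the nodes of $S_i(\beta)$. At limit steps, first add the unions of all cofinal branches through the part already built, which belong to $T_i$ by regularity. The resulting strong subtrees have color $k$ on every level in $A$.
\end{proof}

\subsection{Cohen Forcing}
For inaccessible $\gamma$, let $\Add(\gamma,\theta)$ consist of the partial functions $p$ from $\theta$ to $\gamma^{<\gamma}$ with $|\dom(p)|<\gamma$. We set $q\leq p$ if $\dom(q)\supseteq\dom(p)$ and $q(\alpha)\supseteq p(\alpha)$ for all $\alpha\in\dom(p)$. This poset is ${<}\gamma$-closed and $\gamma^+$-c.c. We write $\dot g_\alpha$ for the generic element of $\gamma^\gamma$ at coordinate $\alpha$.

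\section{$\HL(\kappa)$ When Many Cohen Subsets Are Added Below $\kappa$}
In Harrington's proof, a tuple of generic branches is colored by taking the limit of its colors along an ultrafilter on the levels. At height $\kappa$ this ultrafilter must be sufficiently complete and must exist after forcing, which is the source of the hypotheses in \cite{Sh288} and \cite{DH1}. We avoid the limit by using generic branches that are nodes of the trees.

\subsection{Searching Through a Name for a Coloring}
Fix an inaccessible $\gamma$, and let $\theta=\beth_\omega(\gamma)$. We identify $a\in[\theta]^d$ with its increasing enumeration $\langle a_i\mid i<d\rangle$. The next lemma carries out the search. It plays the role of the lemmas on types of conditions in section 4 of \cite{Ransom}.

\begin{lemma}[Harrington, Shelah; see \cite{TF}, \cite{Sh288}]\label{search}
For $a\in[\theta]^d$, let $k_a<\gamma$ and let $p_a\in\Add(\gamma,\theta)$ satisfy $a\subseteq\dom(p_a)$. There are $k<\gamma$, sequences $s_i\in\gamma^{<\gamma}$, and subsets $H_0<\dots<H_{d-1}$ of $\theta$, each of size $\gamma$, such that for all $a,a'\in\prod_{i<d}H_i$,
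\begin{enumerate}[label=(\roman*)]
\item $k_a=k$, and $p_a(a_i)=s_i$ for each $i<d$,
\item $p_a$ and $p_{a'}$ agree on their common domain.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix A.
\end{proof}

The coordinates in $H_i$ are interchangeable, so we can shift them to cover any small set of nodes. This gives a version at $\gamma$ of the virtual Ramsey property from \cite{Ransom}. At height $\omega$, grid principles of this kind in Cohen extensions, and their use to prove the Halpern-L\"auchli theorem, are due to Lambie-Hanson and Zucker \cite{LZ}.

\begin{theorem}\label{shift}
Let $T_0,\dots,T_{d-1}$ be regular $\gamma$-trees, let $\sigma<\gamma$, and let $h:\otimes_{i<d}T_i\to\gamma$ satisfy $h(\vec t\,)\geq|t_0|$. Then $\Add(\gamma,\theta)$ forces the following. For every $c:\prod_{i<d}[T_i]\to\sigma$, there are $\vec t\in\otimes_{i<d}T_i$ and sets $X_i\subseteq[T_i]$ such that $c$ is constant on $\prod_{i<d}X_i$ and every node of $T_i(h(\vec t\,))$ extending $t_i$ has an extension in $X_i$.
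\end{theorem}
\begin{proof}
By recursion on length, choose maps $\pi_i:\gamma^{<\gamma}\to T_i$ that preserve length and inclusion, and send the immediate successors of each $s$ onto those of $\pi_i(s)$. Every extension of $\pi_i(s)$ in $T_i$ is then the image of an extension of $s$. Each $\pi_i$ extends to branches by taking unions.

Suppose that $p$ forces $\dot c$ to be a coloring as in the statement. For $a\in[\theta]^d$, choose $p_a\leq p$ and $k_a<\sigma$ so that $a\subseteq\dom(p_a)$, the sequences $p_a(a_i)$ have a common length, and
$$
p_a\Vdash\dot c\big(\pi_0(\dot g_{a_0}),\dots,\pi_{d-1}(\dot g_{a_{d-1}})\big)=\check k_a.
$$
Take $k$, $s_i$, and $H_i$ from lemma \ref{search}, and set $t_i=\pi_i(s_i)$. Let $E_i$ be the set of nodes of $T_i(h(\vec t\,))$ extending $t_i$. Since $|E_i|<\gamma$, there is an injection $u\mapsto\alpha_{i,u}$ from $E_i$ into $H_i$; call its range $H_i'$. By lemma \ref{search},
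$$
q=\bigcup\Big\{p_a\ \Big|\ a\in\prod_{i<d}H'_i\Big\}
$$
is a condition below $p$, with $q(\alpha_{i,u})=s_i$. For each $i$ and $u\in E_i$, extend the value at $\alpha_{i,u}$ to a sequence that $\pi_i$ sends to $u$. The resulting condition forces that $\vec t$ and the sets $X_i=\{\pi_i(\dot g_\alpha)\mid\alpha\in H'_i\}$ are as required, with color $k$. The theorem follows by density.
\end{proof}

\subsection{Reflecting to a Single Level}
Let $\kappa$ be Mahlo, and let $I$ be the set of inaccessible cardinals below $\kappa$ that are not Mahlo. This set is stationary, because the least inaccessible limit point of a club is not Mahlo.

\begin{definition}
Let $\mathbb P=\mathbb P_\kappa$ be the Easton support iteration that forces with $\Add(\gamma,\beth_\omega(\gamma))$, as computed in the extension by $\mathbb P_\gamma$, at each $\gamma\in I$, and is trivial at all other stages.
\end{definition}

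We use two standard facts about such iterations; see \cite{Cummings}. First, $\mathbb P$ has size $\kappa$ and is $\kappa$-c.c., so $I$ remains stationary. Second, let $\delta<\kappa$ and let $\delta^*$ be the least inaccessible above $\delta$. Then $|\mathbb P_{\delta+1}|<\delta^*$, and the rest of the iteration is forced to be ${<}\delta^*$-closed. It follows that all inaccessible cardinals are preserved, and that $\kappa$ remains Mahlo.

\begin{theorem}\label{positive}
If $\kappa$ is Mahlo and $G$ is $\mathbb P$-generic over $V$, then $V[G]\vDash\HL(\kappa)$.
\end{theorem}
\begin{proof}
In $V[G]$, fix regular $\kappa$-trees $T_i$ and a coloring $c:\otimes_{i<d}T_i\to\sigma$, with $\sigma<\kappa$. Suppose that the hypothesis of lemma \ref{grids} fails. For each $\vec t$, choose $h(\vec t\,)\in[|t_0|,\kappa)$ so that there is no monochromatic $h(\vec t\,)$-grid above $\vec t$.

There is a club of $\gamma>\sigma$ with the following property: for all $\alpha<\gamma$, each $T_i(\alpha)$ is a subset of $\gamma^\alpha$ of size less than $\gamma$, and $h$ maps $\prod_iT_i(\alpha)$ into $\gamma$. Fix such a $\gamma\in I$. The sets $T_i'=\bigcup_{\alpha<\gamma}T_i(\alpha)$ are regular $\gamma$-trees, and
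$$
[T'_i]=T_i(\gamma).
$$
Let $h'$ be the restriction of $h$ to $\otimes_iT_i'$, and let $c'$ be the restriction of $c$ to $\prod_iT_i(\gamma)$. The iteration above $\gamma$ is ${<}\gamma^*$-closed and $2^\gamma<\gamma^*$, so $T_i'$, $h'$, and $c'$ all belong to $V[G_{\gamma+1}]$.

Write $V[G_{\gamma+1}]=V[G_\gamma][g]$, where $g$ is generic for $\Add(\gamma,\theta)$. The trees $T_i'$ and the function $h'$ are coded by a subset of $\gamma$. By the chain condition, they belong to $M=V[G_\gamma][g{\upharpoonright}J]$ for some $J\subseteq\theta$ of size $\gamma$ in $V[G_\gamma]$. In $M$, the cardinal $\gamma$ is inaccessible and $\theta$ is still $\beth_\omega(\gamma)$. The remaining coordinates present $V[G_{\gamma+1}]$ as an $\Add(\gamma,\theta)$-extension of $M$.

Now apply theorem \ref{shift} over $M$ to the coloring $c'$. We obtain some $\vec t$ and a monochromatic $h(\vec t\,)$-grid above $\vec t$ on level $\gamma$, contrary to the choice of $h$.
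\end{proof}

\subsection{Preserving Large Cardinals}
We left the Mahlo cardinals out of $I$ so that embeddings with critical point $\kappa$ lift without any forcing at $\kappa$.

\begin{lemma}\label{preserve}
If $\kappa$ is weakly compact, it remains so in $V[G]$. If $\kappa$ is measurable and $2^\kappa=\kappa^+$, it remains measurable in $V[G]$.
\end{lemma}
\begin{proof}
In the measurable case, let $j:V\to M$ be the ultrapower by a normal measure. Since $\kappa$ is Mahlo in $M$, we have $j(\mathbb P)=\mathbb P*\dot{\mathbb Q}$, where $\mathbb Q$ is ${\leq}\kappa$-closed in $M[G]$. By the chain condition, $M[G]$ is closed under $\kappa$-sequences in $V[G]$. As counted in $V[G]$, it contains at most $|j(\kappa^+)|=\kappa^+$ dense subsets of $\mathbb Q$. We can therefore build an $M[G]$-generic $H\subseteq\mathbb Q$ in $V[G]$. Conditions in $\mathbb P$ have bounded support, so $j$ lifts to $j:V[G]\to M[G][H]$. Thus $\kappa$ is measurable in $V[G]$.

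In the weakly compact case, let $\dot A$ be a nice name for a subset of $\kappa$. Take transitive models $N,N'$ of $\mathrm{ZFC}^-$, of size $\kappa$ and closed under ${<}\kappa$-sequences, with $V_\kappa,\mathbb P,\dot A\in N$, and an elementary $j:N\to N'$ with critical point $\kappa$. The same factorization applies. The model $N'[G]$ has size $\kappa$ and is closed under ${<}\kappa$-sequences in $V[G]$, so we can build $H$ in $\kappa$ steps and lift $j$ to $N[G]$. As $\dot A$ was arbitrary, $\kappa$ is weakly compact in $V[G]$.
\end{proof}

\section{The Failure of $\HL(\kappa)$ in $L$ and $L[U]$}
A strong subtree may branch widely at any of $\kappa$ many places, and a coloring has no direct way to tell which place matters. We will assign finitely many candidate places to each pair of nodes, in such a way that a place of wide branching is a candidate for many pairs. The color of a pair can then take all of its candidates into account.

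\subsection{Colorings From Comparison Systems}
At a single place we use the number of steps in a walk on ordinals.

\begin{lemma}[Todor\v cevi\'c, \cite{Walks}]\label{walks}
For every infinite cardinal $\mu$, there is a symmetric function $e_\mu:\mu^+\times\mu^+\to\omega$ with the following property. For all unbounded $A,B\subseteq\mu^+$ and all $n<\omega$, there are $\alpha\in A$ and $\beta\in B$ with $\alpha<\beta$ and $e_\mu(\alpha,\beta)\geq n$.
\end{lemma}
\begin{proof}
See Appendix B.
\end{proof}

The candidates will be the places where two functions cross. Colorings based on the crossings of functions in a scale go back to Todor\v cevi\'c and Shelah; see \cite{Walks}. Here we need the functions to be eventually comparable below all limit ordinals simultaneously.

\begin{definition}\label{system}
A \textit{comparison system} on a regular $\kappa$-tree $T$ consists of a strictly increasing sequence $\langle\mu_\xi\mid\xi<\kappa\rangle$ of infinite cardinals below $\kappa$, and functions $F_x\in\prod_{\xi<\kappa}\mu_\xi^+$ for $x\in T$, subject to the following condition. Let $s_\xi(x,y)\in\{<,=,>\}$ be the relation between $F_x(\xi)$ and $F_y(\xi)$. For all $x,y\in T$ and every limit $\delta<\kappa$, the value $s_\xi(x,y)$ is the same for all sufficiently large $\xi<\delta$.

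A set $X\subseteq T$ is \textit{wide at $\xi$} if its nodes have length greater than $\xi$ and $\{F_x(\xi+1)\mid x\in X\}$ is unbounded in $\mu_{\xi+1}^+$.
\end{definition}

\begin{theorem}\label{colorings}
Given a comparison system on $T$, there are a symmetric $c:T^2\to\omega$ and a map $c':T^3\to2$ such that, whenever $X,Y,Z$ are wide at the same $\xi$,
\begin{enumerate}[label=(\roman*)]
\item $c$ is unbounded on $X\times Y$,
\item $c'$ is not constant on $X\times Y\times Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $x,y\in T$, let
$$
D(x,y)=\{\xi<\min(|x|,|y|)\mid s_\xi(x,y)\neq s_{\xi+1}(x,y)\}.
$$
This set is finite, since otherwise definition \ref{system} would fail at the supremum of its first $\omega$ elements. With $\max\emptyset=0$, define
$$
c(x,y)=\max\big\{e_{\mu_{\xi+1}}(F_x(\xi+1),F_y(\xi+1))\ \big|\ \xi\in D(x,y)\big\}.
$$

Let $X$ and $Y$ be wide at $\xi$. There are only $\mu_\xi^+<\mu_{\xi+1}^+$ possible values at coordinate $\xi$. We may therefore shrink $X$ and $Y$, keeping them wide, so that $F_x(\xi)$ is constant on $X$ and $F_y(\xi)$ is constant on $Y$. Then $s_\xi$ has a constant value on $X\times Y$. Choose a member of $\{<,>\}$ different from this value. Given $n$, lemma \ref{walks} provides $x\in X$ and $y\in Y$ for which $s_{\xi+1}(x,y)$ is the chosen relation and
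$$
e_{\mu_{\xi+1}}(F_x(\xi+1),F_y(\xi+1))\geq n.
$$
Thus $\xi\in D(x,y)$ and $c(x,y)\geq n$. This proves (i).

Set $c'(x,y,z)=0$ if $c(x,y)\leq c(x,z)$, and $c'(x,y,z)=1$ otherwise. Suppose that $c'$ has constant value $0$ on $X\times Y\times Z$, and fix $z\in Z$. For some $n$, the set $X_n=\{x\in X\mid c(x,z)=n\}$ is wide at $\xi$. But $c\leq n$ on $X_n\times Y$, contradicting (i). If the constant value is $1$, exchange the roles of $Y$ and $Z$.
\end{proof}

\subsection{Comparison Systems From Skolem Hulls}
For this subsection, assume one of the following:
\begin{enumerate}
\item $V=L$, in which case we let $\mathfrak A=\langle L_{\kappa^+},\in\rangle$;
\item $V=L[U]$, where $U$ is a normal measure on a cardinal $\rho\geq\kappa$, in which case we let $\mathfrak A=\langle L_{\rho^{++}}[U],\in,U\rangle$.
\end{enumerate}
In both cases, $\mathfrak A$ is a model of $\mathrm{ZFC}^-$ that contains $V_\kappa$ and has a definable wellordering. Hulls are taken with respect to the resulting definable Skolem functions. The functions below are familiar from the construction of Kurepa trees and scales in $L$.

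\begin{definition}\label{hulls}
For $x\in V_\kappa$ and an infinite cardinal $\mu<\kappa$, let
$$
f_x(\mu)=\sup\big(\Hull^{\mathfrak A}((\mu+1)\cup\{x\})\cap\mu^+\big)<\mu^+.
$$
\end{definition}

In $L$, collapsed hulls are compared by condensation. In $L[U]$ we use the following classical facts about iterated ultrapowers.

\begin{theorem}[Kunen, \cite{Kunen}; see also \cite{Kanamori}, sections 19 and 20]\label{iteration}
In case $(2)$, let $\langle M,\in,W\rangle$ be transitive and elementarily embeddable into $\mathfrak A$, with measurable cardinal $\bar\rho$. Let $\Omega>|M|$ be regular and let $\mathcal C$ be the club filter on $\Omega$. The $\Omega$th iterated ultrapower of $M$ by $W$ is wellfounded, and gives an elementary embedding
$$
i:\langle M,\in,W\rangle\to\langle L_a[\mathcal C],\in,\mathcal C\cap L_a[\mathcal C]\rangle
$$
for some ordinal $a$. The map $i$ is the identity below $\bar\rho$, and the two models have the same subsets of $\bar\rho$. Every element of $L_a[\mathcal C]$ has the form $i(h)(\vec\gamma)$, where $h\in M$ is a function on some $[\bar\rho]^n$ and $\vec\gamma$ is an increasing $n$-tuple of critical points of the iteration. For $B\subseteq[\bar\rho]^n$ in $M$, we have $\vec\gamma\in i(B)$ if and only if $B$ belongs to the product measure $W^n$.
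\end{theorem}

\begin{lemma}\label{comparison}
Let $\lambda<\kappa$ be an uncountable limit cardinal, and let $\mu$ range over the infinite cardinals below $\lambda$.
\begin{enumerate}[label=(\roman*)]
\item For all $x,y\in V_\kappa$, the order relation between $f_x(\mu)$ and $f_y(\mu)$ is eventually constant.
\item Let $X\subseteq2^{<\kappa}$ consist of nodes of length at least $\lambda$, with $|\{x{\upharpoonright}\lambda\mid x\in X\}|>\lambda$. Then $\{f_x(\mu)\mid x\in X\}$ is unbounded in $\mu^+$ for all sufficiently large $\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in V_\kappa$, let $M_x$ be the transitive collapse of $\Hull^{\mathfrak A}(\lambda\cup\{x\})$, and let $\bar x$ be the image of $x$. The collapse is the identity on $\lambda$, and the hull contains an ordinal that is at least $\kappa$. Thus $\lambda\in M_x$, and $M_x$ is correct about the cardinals below $\lambda$. Also $|M_x|=\lambda$. If $x\subseteq\kappa\times\kappa$, then
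$$
x\cap(\lambda\times\lambda)=\bar x\cap(\lambda\times\lambda)\in M_x.
$$
Write $H_x(\mu)=\Hull^{M_x}((\mu+1)\cup\{\bar x\})$. Then $f_x(\mu)=\sup(H_x(\mu)\cap\mu^+)$, and each element of $M_x$ belongs to $H_x(\mu)$ for all sufficiently large $\mu$. Consequently,
\begin{equation}\label{dominate}
\text{if }g\in M_x\cap\prod_{\mu<\lambda}\mu^+,\text{ then }g(\mu)<f_x(\mu)\text{ eventually.}
\end{equation}

We next arrange these models in a chain. In case (1), let $N_x=M_x=L_{a_x}$ and let $i_x$ be the identity. In case (2), the measurable cardinal of $M_x$ is at least $\lambda$; let $i_x:M_x\to N_x=L_{a_x}[\mathcal C]$ be given by theorem \ref{iteration}, with $\Omega=\lambda^+$. In both cases $i_x$ is elementary and is the identity on $\lambda$, and $M_x$ and $N_x$ have the same subsets of $\lambda\times\lambda$.

To prove (i), suppose first that $a_x<a_y$. Then $N_x\in N_y$, and
$$
f_x(\mu)=\sup\big(\Hull^{N_x}((\mu+1)\cup\{i_x(\bar x)\})\cap\mu^+\big).
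$$
The model $N_y$ can carry out this definition, so it contains $f_x{\upharpoonright}\lambda$. This function is a subset of $\lambda\times\lambda$, and hence belongs to $M_y$. By line (\ref{dominate}), $f_x(\mu)<f_y(\mu)$ eventually. The case $a_y<a_x$ is symmetric.

Now suppose that $a_x=a_y$. In case (1), we have $\bar y\in H_x(\mu)$ and $\bar x\in H_y(\mu)$ for all large $\mu$, so these hulls are equal. In case (2), write $i_y(\bar y)=i_x(h)(\vec\gamma)$ as in theorem \ref{iteration}, and take $\mu$ large enough that $h\in H_x(\mu)$. Let $\zeta\in H_y(\mu)\cap\mu^+$, say $\zeta=\tau^{M_y}(\bar y,\vec\alpha)$ for a Skolem term $\tau$ and ordinals $\vec\alpha\leq\mu$. Define $h'\in H_x(\mu)$ by $h'(s)=\tau^{M_x}(h(s),\vec\alpha)$. Since $N_x=N_y$,
$$
i_x(h')(\vec\gamma)=\tau^{N_y}(i_y(\bar y),\vec\alpha)=\zeta=i_x(\zeta).
$$
So $h'$ takes the value $\zeta$ on a set in the product measure of $M_x$. This defines $\zeta$ from $h'$ in $M_x$, and therefore $\zeta\in H_x(\mu)$. We conclude that $f_y(\mu)\leq f_x(\mu)$ eventually. By symmetry, the two functions are eventually equal.

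To prove (ii), suppose that $\{f_x(\mu)\mid x\in X\}$ is bounded in $\mu^+$ for cofinally many $\mu$. Let $g(\mu)<\mu^+$ be a bound at those $\mu$, and let $g(\mu)=0$ elsewhere. Then $g\in M_g$. Because $|M_g|=\lambda$, there is an $x\in X$ with $x{\upharpoonright}\lambda\notin M_g$. Since $x{\upharpoonright}\lambda\in M_x$, we must have $a_g<a_x$, and so $g\in M_x$. By line (\ref{dominate}), $g(\mu)<f_x(\mu)$ eventually, contrary to the choice of $g$.
\end{proof}

\subsection{The Binary Tree}
We can now combine the two constructions.

\begin{theorem}\label{negative}
Suppose that $V=L$, or that $V=L[U]$ for a normal measure $U$ on a cardinal $\rho\geq\kappa$. Then $\HL(2,\omega,\kappa)$ and $\HL(3,2,\kappa)$ both fail, with all trees equal to $2^{<\kappa}$.
\end{theorem}
\begin{proof}
By lemma \ref{comparison}(i), setting $\mu_\xi=\aleph_\xi$ and $F_x(\xi)=f_x(\aleph_\xi)$ gives a comparison system on $2^{<\kappa}$. Take $c$ and $c'$ from theorem \ref{colorings}.

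Let finitely many strong subtrees $S_i$ have the common level set $A$. Choose an uncountable limit cardinal $\lambda<\kappa$ with $|A\cap\lambda|=\lambda$, and choose $\beta\in A$ above $\lambda$. Each $S_i(\lambda)$ has $2^\lambda$ nodes, all of which extend to $S_i(\beta)$. By lemma \ref{comparison}(ii), there is a single $\xi$ at which all the sets $S_i(\beta)$ are wide. Hence $c$ is not constant on a product of two of them, and $c'$ is not constant on a product of three.
\end{proof}

The same coloring applies to the $\kappa$-rationals $\mathbb Q_\kappa$. This is the $\kappa$-saturated linear order on $2^{<\kappa}$ in which each $s$ lies above the extensions of $s^\frown0$ and below those of $s^\frown1$. Under the hypotheses of \cite{DLM}, every coloring of $[\mathbb Q_\kappa]^2$ with fewer than $\kappa$ colors takes finitely many values on some copy of $\mathbb Q_\kappa$. A failure of this conclusion can be forced by \cite{HK}. It also fails in the canonical inner models.

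\begin{corollary}
Under the hypotheses of theorem \ref{negative}, some $c:[\mathbb Q_\kappa]^2\to\omega$ takes infinitely many values on every suborder isomorphic to $\mathbb Q_\kappa$.
\end{corollary}
\begin{proof}
Let $X$ be such a suborder. By saturation, choose infinite cardinals $\lambda_0<\lambda_1<\dots$ below $\kappa$ so that every cut of $X\cap2^{<\lambda_n}$ is filled by at least $\lambda_n$ points of $X\cap2^{<\lambda_{n+1}}$. For $\lambda=\sup_n\lambda_n$, the set $X\cap2^{<\lambda}$ has at least $\prod_n\lambda_n>\lambda$ cuts. Each is filled by a point of $X$ of length at least $\lambda$, and points filling different cuts have different restrictions to $\lambda$. By lemma \ref{comparison}(ii), $X$ has a wide subset. The coloring $c$ used above vanishes on the diagonal, so it is unbounded on $[X]^2$.
\end{proof}

\section{The Consistency Strength of $\HL(\kappa)$}
It remains to see that the Mahlo cardinal in theorem \ref{positive} is needed. We use Jensen's covering lemma \cite{DJ}: if $0^\#$ does not exist, then every set $X\subseteq L$ is contained in some $Y\in L$ with $|Y|\leq|X|+\aleph_1$, and $(\mu^+)^L=\mu^+$ for every singular cardinal $\mu$. Along a club of singular cardinals, this lets us bound arbitrary nodes by constructible functions.

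\begin{theorem}\label{lower}
If $0^\#$ does not exist and $\kappa$ is not Mahlo, then $\HL(2,\omega,\kappa)$ and $\HL(3,2,\kappa)$ both fail.
\end{theorem}
\begin{proof}
Let $\langle\mu_\xi\mid\xi<\kappa\rangle$ enumerate a club of singular cardinals in increasing order. Let $T$ be the regular $\kappa$-tree of all sequences $x$ of length less than $\kappa$ with $x(\xi)<\mu_{\xi+1}^+$ for all $\xi<|x|$. Let $B\in L$ be the set of constructible functions $z$, defined on a bounded set of infinite $L$-cardinals below $\kappa$, such that $z(\mu)<(\mu^+)^L$ throughout the domain. We read undefined values as $0$.

We claim that for each $x\in T$ there is a $z_x\in B$ with
\begin{equation}\label{cover}
z_x(\mu_{\xi+1})\geq x(\xi)\quad\text{for all }\xi<|x|.
\end{equation}
Argue by induction on $\beta=|x|$. At a successor step only one value must be added or changed, which is allowed since $(\mu_\beta^+)^L=\mu_\beta^+$. Suppose that $\beta$ is a limit. Then $\tau=\mathrm{cf}(\beta)=\mathrm{cf}(\mu_\beta)<\mu_\beta$. Take a cofinal sequence $\langle\beta_i\mid i<\tau\rangle$ in $\beta$, and write $z_i=z_{x\upharpoonright\beta_i}$. By covering, all the $z_i$ belong to a constructible $Y\subseteq B$ with $|Y|\leq\tau+\aleph_1$. Since $\mu_\beta$ is a limit cardinal, we can fix $i$ with $|Y|^L\leq\mu_{\beta_i}$. For infinite $L$-cardinals $\mu\leq\mu_\beta$, set
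$$
z_x(\mu)=\begin{cases}z_i(\mu)&\text{if }\mu\leq\mu_{\beta_i},\\ \sup\{z(\mu)\mid z\in Y\}&\text{otherwise.}\end{cases}
$$
This function belongs to $B$ and satisfies line (\ref{cover}), proving the claim.

Let $f^L_z$ denote the function from definition \ref{hulls}, computed in $L$, and put $F_x(\xi)=f^L_{z_x}(\mu_\xi)$. Lemma \ref{comparison}(i), applied in $L$, shows that this is a comparison system on $T$. Since $z_x(\mu)$ belongs to the hull of $(\mu+1)\cup\{z_x\}$, we have $F_x(\xi+1)\geq x(\xi)$ for all $\xi<|x|$.

Now let $S\subseteq T$ be a strong subtree with level set $A$, and let $\xi<\beta$ belong to $A$. Every ordinal below $\mu_{\xi+1}^+$ occurs as $x(\xi)$ for some $x\in S(\beta)$, so $S(\beta)$ is wide at $\xi$. The colorings from theorem \ref{colorings} are therefore counterexamples.
\end{proof}

\begin{corollary}\label{strength}
In each of the following pairs, the two statements are equiconsistent over $\mathrm{ZFC}$:
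\begin{enumerate}[label=(\roman*)]
\item $\HL(\kappa)$ holds at some inaccessible $\kappa$, and there is a Mahlo cardinal;
\item $\HL(\kappa)$ holds at some weakly compact $\kappa$, and there is a weakly compact cardinal;
\item $\HL(\kappa)$ holds at some measurable $\kappa$, and there is a measurable cardinal.
\end{enumerate}
The same is true with $\HL(3,2,\kappa)$ or $\HL(2,\omega,\kappa)$ in place of $\HL(\kappa)$. Relative to the same three hypotheses, these statements can also fail at a Mahlo, weakly compact, or measurable cardinal, respectively.
\end{corollary}
\begin{proof}
The upper bounds follow from theorem \ref{positive} and lemma \ref{preserve}. For (iii), first pass to $L[U]$ to obtain $2^\kappa=\kappa^+$. The lower bounds in (ii) and (iii) are immediate. For (i), theorem \ref{lower} shows that either $\kappa$ is Mahlo or $0^\#$ exists, and in both cases $\kappa$ is Mahlo in $L$. The last assertion follows from theorem \ref{negative}.
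\end{proof}

\section{Questions}
Adding trees or colors only strengthens $\HL(d,\sigma,\kappa)$, and finitely many colors reduce to two by iteration. Given the theorem for one tree from \cite{DS}, a single case remains undecided in $L$.

\begin{question}
Can $\HL(2,2,\kappa)$ fail at an inaccessible cardinal?
\end{question}

Theorem \ref{lower} depends on covering, which leaves room for different behavior in the presence of larger cardinals.

\begin{question}
Does $\HL(\kappa)$ imply that $\kappa$ is Mahlo?
\end{question}

Finally, the search in section 3 needs a large index set, so the resulting model violates $\mathrm{GCH}$ on a stationary subset of $\kappa$.

\begin{question}
Is $\HL(\kappa)$ at an inaccessible cardinal consistent with $\mathrm{GCH}$?
\end{question}

\appendix
\section{A Proof of Lemma \ref{search}}
Enumerate $\dom(p_a)$ in increasing order as $\langle\zeta_a(u)\mid u<o_a\rangle$. Let the \textit{type} of $a$ consist of $k_a$, the sequence $\langle p_a(\zeta_a(u))\mid u<o_a\rangle$, and the positions of $a_0,\dots,a_{d-1}$ in this enumeration. Put
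$$
R(a,a')=\{\langle u,v\rangle\mid\zeta_a(u)=\zeta_{a'}(v)\}.
$$
Color $b\in[\theta]^{2d}$ by recording the type of $a$ and the set $R(a,a')$ for all $a,a'\in[b]^d$, indexed by their positions in $b$. There are at most $\gamma^{<\gamma}=\gamma$ colors. By the Erd\H os-Rado theorem, there is a homogeneous $H\subseteq\theta$ of order type $\gamma^+$. Any smaller finite subset of $H$ can be extended to a $2d$-element subset by adding points on top. Hence all $a\in[H]^d$ have the same type, which gives (i), and $R(a,a')$ depends only on the relative order of the entries of $a$ and $a'$.

Choose subsets $H_0<\dots<H_{d-1}$ of $H$, each of size $\gamma$, so that a point of $H$ lies strictly between any two points of their union. Let $a,a'\in\prod_iH_i$ and suppose that $\zeta_a(u)=\zeta_{a'}(v)$. Define $a''\in[H]^d$ by setting $a''_i=a_i$ when $a_i=a'_i$, and choosing $a''_i$ strictly between $a_i$ and $a_i'$ otherwise. The pairs $(a,a')$, $(a,a'')$, and $(a'',a')$ have the same relative order, so
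$$
\zeta_{a''}(v)=\zeta_a(u)=\zeta_{a'}(v)=\zeta_{a''}(u).
$$
Thus $u=v$. Since $a$ and $a'$ have the same type, $p_a$ and $p_{a'}$ agree at this coordinate. This gives (ii).\qed

\section{A Proof of Lemma \ref{walks}}
For $0<\beta<\mu^+$, choose a closed cofinal $C_\beta\subseteq\beta$ of order type at most $\mu$, with $C_{\alpha+1}=\{\alpha\}$. Define the symmetric function $e=e_\mu$ by $e(\alpha,\alpha)=0$ and
$$
e(\alpha,\beta)=1+e(\alpha,\min(C_\beta\setminus\alpha))\quad\text{for }\alpha<\beta.
$$
Fix an unbounded $A\subseteq\mu^+$. It suffices to find clubs $E_n$ of limit ordinals such that, for $\delta\in E_n$ and $\beta\geq\delta$, the set $\{\alpha\in A\cap\delta\mid e(\alpha,\beta)\geq n\}$ is cofinal in $\delta$.

Let $E_0$ be the set of limit points of $A$. Given $E_n$, let $E_{n+1}$ be the club of $\delta\in E_n$ such that $E_n\cap(\varepsilon,\delta)$ has order type greater than $\mu$ for all $\varepsilon<\delta$. Suppose that $\varepsilon<\delta\leq\beta$, with $\delta\in E_{n+1}$. There is some $\delta'\in E_n\cap(\varepsilon,\delta)$ outside $C_\beta$. Since $C_\beta$ is closed, $C_\beta\cap\delta'$ is bounded in $\delta'$. Let $\beta'=\min(C_\beta\setminus\delta')$. By the choice of $E_n$, there is an $\alpha\in A\cap\delta'$, above both $\varepsilon$ and $\sup(C_\beta\cap\delta')$, with $e(\alpha,\beta')\geq n$. Then $e(\alpha,\beta)=1+e(\alpha,\beta')\geq n+1$.\qed

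\begin{thebibliography}{DLM09}
\bibitem[Cum10]{Cummings} J. Cummings, \textit{Iterated forcing and elementary embeddings}, Handbook of Set Theory, Springer, 2010, 775--883.
\bibitem[DJ75]{DJ} K. Devlin and R. Jensen, \textit{Marginalia to a theorem of Silver}, Logic Conference Kiel 1974, Lecture Notes in Math. 499, Springer, 1975, 115--142.
\bibitem[DH17]{DH1} N. Dobrinen and D. Hathaway, \textit{The Halpern-L\"auchli theorem at a measurable cardinal}, J. Symb. Log. 82 (2017), 1560--1575.
\bibitem[DH20]{DH2} N. Dobrinen and D. Hathaway, \textit{Forcing and the Halpern-L\"auchli theorem}, J. Symb. Log. 85 (2020), 87--102.
\bibitem[DS22]{DS} N. Dobrinen and S. Shelah, \textit{The Halpern-L\"auchli theorem at singular cardinals and failures of weak versions}, arXiv preprint, 2022.
\bibitem[DLM09]{DLM} M. D\v zamonja, J. Larson, and W. Mitchell, \textit{A partition theorem for a large dense linear order}, Israel J. Math. 171 (2009), 237--284.
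\bibitem[HK97]{HK} A. Hajnal and P. Komj\'ath, \textit{A strongly non-Ramsey order type}, Combinatorica 17 (1997), 363--367.
\bibitem[HL66]{HL} J. D. Halpern and H. L\"auchli, \textit{A partition theorem}, Trans. Amer. Math. Soc. 124 (1966), 360--367.
\bibitem[HL71]{HLevy} J. D. Halpern and A. L\'evy, \textit{The Boolean prime ideal theorem does not imply the axiom of choice}, Proc. Sympos. Pure Math. 13, Part I, 1971, 83--134.
\bibitem[Kan03]{Kanamori} A. Kanamori, \textit{The Higher Infinite}, second edition, Springer, 2003.
\bibitem[Kun70]{Kunen} K. Kunen, \textit{Some applications of iterated ultrapowers in set theory}, Ann. Math. Logic 1 (1970), 179--227.
\bibitem[LZ22]{LZ} C. Lambie-Hanson and A. Zucker, \textit{Polish space partition principles and the Halpern-L\"auchli theorem}, arXiv preprint, 2022.
\bibitem[Ran25]{Ransom} B. Ransom, \textit{On $\mathrm{BPI}$ in symmetric extensions part 1}, arXiv preprint, 2025.
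\bibitem[She92]{Sh288} S. Shelah, \textit{Strong partition relations below the power set: consistency; was Sierpi\'nski right? II}, Sets, Graphs and Numbers, Colloq. Math. Soc. J\'anos Bolyai 60, 1992, 637--668.
\bibitem[Tod07]{Walks} S. Todor\v cevi\'c, \textit{Walks on Ordinals and Their Characteristics}, Birkh\"auser, 2007.
\bibitem[TF95]{TF} S. Todor\v cevi\'c and I. Farah, \textit{Some Applications of the Method of Forcing}, Yenisei, 1995.
\bibitem[Zha19]{Zhang} J. Zhang, \textit{A tail cone version of the Halpern-L\"auchli theorem at a large cardinal}, J. Symb. Log. 84 (2019), 473--496.
\end{thebibliography}
\end{document}
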